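\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[title]{appendix}
\usepackage{hyperref}
\DeclareMathOperator{\e}{e}
\DeclareMathOperator{\arcsinh}{arcsinh}
\newcommand{\cE}{\mathcal{E}}
\allowdisplaybreaks[1]

\title{\Large\bfseries Efimov effect for $N$ particles on a semi-infinite line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two identical bosons on a half-line are known to exhibit the Efimov effect if their contact attraction is inversely proportional to the distance from the boundary and exceeds a critical strength. We prove that the same pair interaction produces an Efimov effect for every particle number. The attractive coupling axis splits into consecutive nonempty windows, one for each $N\geq2$. Inside the $N$th window no smaller cluster is bound, while $N$ bosons have geometric sequences of bound states and log-periodic reflection amplitudes. We determine the position and width of the windows asymptotically for large $N$. We then cut off the coupling near the boundary, which makes the Hamiltonian bounded from below. For every attractive coupling, exactly one particle number then has infinitely many bound states. We derive their counting law with a bounded remainder and, for a single Efimov channel and a monotone cutoff, the convergence of the ratio of successive energies.
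\end{abstract}

\section{Introduction}
\label{section:1}
Three identical bosons with resonant short-range forces have infinitely many bound states, whose energies form a geometric sequence \cite{Efimov}. It was soon asked whether more particles can produce an independent sequence of this kind. Amado and Greenwood argued against this for bosons in three dimensions \cite{Amado}, and Gridnev proved its absence for four bosons \cite{Gridnev}. Efimov or Efimov-like towers of four and five particles have since been found for mass-imbalanced fermions \cite{Castin,Bazak} and for resonant three- or four-body forces in low dimensions \cite{NishidaSon,Rau}; see Ref.~\cite{Naidon} for a review. Each of these examples is tied to a particular particle number.

Another source of discrete scale invariance is the \textit{scaling trap} of Nishida and Lee \cite{NishidaLee}, in which the scattering length is proportional to the distance from a fixed point. Ohya \cite{Ohya} solved its two-boson version on a half-line and found a geometric sequence of bound states beyond a critical attraction. Less is known for more particles. Nishida and Lee treated $N$ bosons at strong attraction by the Born--Oppenheimer approximation and on a lattice. They found resonances that decay into deeper small clusters, and concluded that discrete scale invariance is lost for $N\geq3$. Reference \cite{Ohya2} gives a criterion for an $N$-body tower in a different model, where each contact coupling depends on the positions of all particles, and verifies it for $N=3$.

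This paper shows that the model of Ref.~\cite{Ohya} contains an $N$-body Efimov effect for every $N$. It occurs at weak attraction, where the boundary prevents two-body binding. In units $\hbar=2m=1$, the Hamiltonian of $N$ identical bosons on $\mathbb{R}_{+}=(0,\infty)$ is
\begin{equation}
H_{N}=-\sum_{j=1}^{N}\frac{\partial^{2}}{\partial x_{j}^{2}}-2\alpha\sum_{i<j}\frac{\delta(x_{i}-x_{j})}{x_{i}},\label{eq:H}
\end{equation}
with Dirichlet conditions at $x_{j}=0$. Here $\alpha>0$ equals $-g_{0}$ in the notation of Ref.~\cite{Ohya}. Let $\alpha_{N}$ be the largest coupling for which $H_{N}\geq0$, and put $\alpha_{1}=\infty$. The known critical value is $\alpha_{2}=4/\pi$. Our results are the following:
\begin{itemize}
\item\textit{Efimov windows.} The critical couplings decrease strictly to zero. More precisely,
\begin{gather}
\alpha_{N-1}-\alpha_{N}>\frac{8}{(N-2)(N-1)N(N+1)}\qquad(N\geq3),\label{eq:gap}\\
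\frac{4}{\pi(N-1)}\leq\alpha_{N}\leq\frac{\pi(3N-2)}{4N(N-1)}\qquad(N\geq2).\label{eq:bounds}
\end{gather}
Every $\alpha>0$ therefore lies in exactly one window $\alpha_{N}<\alpha\leq\alpha_{N-1}$, whose label we call $N_{\ast}(\alpha)$. For example, $N_{\ast}(1)=3$ and $N_{\ast}(2/3)=4$. As $N\to\infty$,
\begin{equation}
(N-1)\alpha_{N}=c_{\ast}+O(N^{-1/3}),\quad
\alpha_{N-1}-\alpha_{N}\sim\frac{c_{\ast}}{N^{2}},\quad
c_{\ast}:=\inf_{u\in H^{1}_{0}(\mathbb{R}_{+})}\frac{\|u\|^{2}\|u'\|^{2}}{\int_{0}^{\infty}|u|^{4}dx/x}.\label{eq:largeN}
\end{equation}

\item\textit{Geometric towers.} For $\alpha_{N}<\alpha<\alpha_{N-1}$, the hyperangular operator has a discrete spectrum $\lambda_{0}<\lambda_{1}\leq\cdots$ with a finite number $M\geq1$ of negative eigenvalues $\lambda_{\ell}=-\nu_{\ell}^{2}$. Each gives a geometric sequence of $N$-body bound states with energy ratio $\e^{-2\pi/\nu_{\ell}}$, although $H_{n}\geq0$ for all $n<N$. For every $N$ one has $\lambda_{1}>0$ when $\alpha$ is close enough to $\alpha_{N}$. For $N=2,3$ this holds throughout the window.

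\item\textit{Stable model.} Replace $\alpha/x$ in Eq.~\eqref{eq:H} by a bounded function $a(x)\geq0$ with
\begin{equation}
0\leq\alpha-xa(x)\leq Cx^{-\epsilon}\quad\text{for some $\epsilon>0$}.\label{eq:cutoff}
\end{equation}
The resulting Hamiltonian $H_{N}^{a}$ is bounded from below. Below its essential spectrum it has no eigenvalue if $N<N_{\ast}$, infinitely many if $N=N_{\ast}$, and a finite nonzero number if $N>N_{\ast}$. For $\alpha_{N}<\alpha<\alpha_{N-1}$, the number of eigenvalues below $E$ is
\begin{equation}
\mathcal{N}(E)=\frac{\nu_{0}+\cdots+\nu_{M-1}}{2\pi}\log\frac{1}{|E|}+O(1)\quad\text{as $E\to0_{-}$}.\label{eq:count}
\end{equation}
Suppose in addition that $\lambda_{1}>0$ and that $a$ is $C^{1}$ with $0<(xa)'\leq C/x$, as for $a(x)=\alpha/(x+x_{0})$. Then there is a $\kappa_{\ast}>0$ such that the eigenvalues obey
\begin{equation}
E_{n}=-\kappa_{\ast}^{2}\e^{-2\pi n/\nu_{0}}(1+o(1))\quad\text{as $n\to\infty$}.\label{eq:geometric}
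\end{equation}
\end{itemize}

The central point is that no window is empty. The known Hall--Post inequalities limit the width of such binding windows from above \cite{Richard}, whereas we need a lower bound. We obtain it from a trial state in which one particle is duplicated. Section \ref{section:2} sets up the problem, Sec.~\ref{section:3} constructs the windows and the towers, and Sec.~\ref{section:4} treats the stable model. The large-$N$ limit, the three-body estimates, and Eq.~\eqref{eq:geometric} are proved in the appendices. Throughout, $C$ denotes a positive constant that may change from line to line.

\section{$N$-body problem without translation invariance}
\label{section:2}
We work with the quadratic form $H_{N}[\psi]=T[\psi]-\alpha W[\psi]$ on $H^{1}_{0}(\mathbb{R}_{+}^{N})$, where
\begin{equation}
T[\psi]=\int|\nabla\psi|^{2}d^{N}x,\qquad W[\psi]=\sum_{i\neq j}\int\frac{\delta(x_{i}-x_{j})}{x_{i}}|\psi|^{2}d^{N}x.
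\end{equation}
Thus $\alpha_{N}=\inf T/W$. For $v\in H^{1}_{0}(\mathbb{R}_{+})$ and $y>0$ we have
\begin{equation}
\|v/x\|\leq2\|v'\|,\qquad |v(y)|^{2}/y\leq2\|v'\|\,\|v/x\|.\label{eq:hardy}
\end{equation}
The first is Hardy's inequality, and the second follows by integrating $(|v|^{2}/x)'$ from $0$ to $y$. Hence $W\leq CT$, and infima may be computed with smooth real functions of compact support.

Bose symmetry does not affect these infima. Indeed, replacing $\psi$ by the square root of the permutation average of $|\psi|^{2}$ preserves the expectation of every symmetric potential and does not increase $T$.

For any $0\leq a(x)\leq\alpha/x$, let $\cE_{N}$ be the infimum of $H^{a}_{N}[\psi]$ over normalized $\psi$, with $\cE_{0}=\cE_{1}=0$. Adding a distant particle with a slowly varying wavefunction shows that $\cE_{N}\leq\cE_{N-1}$.

Let us now introduce hyperspherical coordinates $x=r\omega$, where $\omega$ ranges over $\Omega=S^{N-1}\cap\mathbb{R}_{+}^{N}$. With $t=\log r$ and $\psi=r^{-(N-2)/2}f(t,\omega)$, we have
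\begin{equation}
H_{N}[\psi]=\int dt\left(\|\partial_{t}f\|^{2}+\Lambda[f]\right),\quad
\|\psi\|^{2}=\int dt\,\e^{2t}\|f\|^{2},\quad
\|\psi/r\|^{2}=\int dt\,\|f\|^{2}.\label{eq:polar}
\end{equation}
Here the norms of $f$ are taken on $\Omega$, and $\Lambda=T_{\Omega}-\alpha W_{\Omega}$ with
\begin{equation}
T_{\Omega}[\Theta]=\|\nabla_{\Omega}\Theta\|^{2}+\frac{(N-2)^{2}}{4}\|\Theta\|^{2},\qquad
W_{\Omega}[\Theta]=\sum_{i\neq j}\int_{\Omega}\frac{\delta(\omega_{i}-\omega_{j})}{\omega_{i}}|\Theta|^{2}d\omega.
\end{equation}
Taking $f$ to be $\Theta(\omega)$ times a slowly varying function of $t$ transfers scale-invariant inequalities to $\Omega$. In particular, $\alpha_{N}=\inf T_{\Omega}/W_{\Omega}$ and $\sum_{j}\|\Theta/\omega_{j}\|^{2}\leq4T_{\Omega}[\Theta]$.

For $N\geq3$ the form $\Lambda$ has singularities of critical strength, located where a subcluster reaches the boundary. We isolate them by the standard geometric localization \cite[Ch.~3]{CFKS}. Put $d=2^{-N}N^{-1/2}$. For each proper subset $A$ of $\{1,\dots,N\}$, including the empty set, define the cone
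\begin{equation}
U_{A}=\{x:\ x_{j}>dr\ \text{and}\ x_{j}>2x_{i}\ \text{for all}\ j\notin A,\ i\in A\}.
\end{equation}
These cones cover the closed orthant without the origin. To see this, list the coordinates in decreasing order and stop at the first drop by a factor greater than $2$; the remaining indices form $A$. Choose smooth functions $\chi_{A}$, homogeneous of degree zero and supported in $U_{A}$, with $\sum_{A}\chi_{A}^{2}=1$. Let $\Gamma$ be the region where at least two coordinates exceed $dr$. A point outside $\Gamma$ belongs to only one cone, so $\sum_{A}|\nabla\chi_{A}|^{2}\leq Cr^{-2}1_{\Gamma}$.

Put $\psi_{A}=\chi_{A}\psi$ and use the identity $T[\psi]=\sum_{A}(T[\psi_{A}]-\|\psi\nabla\chi_{A}\|^{2})$. In $U_{A}$, particles in $A$ do not meet those outside $A$. If $j,k\notin A$ are distinct, then $U_{A}\subset\Gamma$, and Eq.~\eqref{eq:hardy} bounds their interaction by $C\|\partial_{j}\psi_{A}\|\,\|\psi_{A}/r\|$. Therefore
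\begin{equation}
H^{a}_{N}[\psi]\geq\sum_{A}\biggl(H^{a}_{A}[\psi_{A}]+\frac{1}{2}\sum_{j\notin A}\|\partial_{j}\psi_{A}\|^{2}-C\|1_{\Gamma}\psi_{A}/r\|^{2}\biggr),\label{eq:loc}
\end{equation}
where $H^{a}_{A}$ is the Hamiltonian of the particles in $A$. Since $|A|\leq N-1$, it follows that
\begin{equation}
H^{a}_{N}[\psi]\geq\cE_{N-1}\|\psi\|^{2}-C\|\psi/r\|^{2}.\label{eq:loc2}
\end{equation}

\section{$N$-body Efimov effect with boundary}
\label{section:3}
\subsection{Critical couplings}
\label{section:3.1}
We begin with an upper bound on $\alpha_{N}$. The function $\Theta=\omega_{1}\cdots\omega_{N}$ is a spherical harmonic that is positive on $\Omega$ and vanishes on its boundary. It is thus the ground state of $T_{\Omega}$, with eigenvalue $(3N/2-1)^{2}$. It is also the hyperangular part of $\psi=\prod_{j}x_{j}\e^{-x_{j}^{2}/2}$, for which Gaussian integration gives
\begin{equation}
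\frac{W[\psi]}{\|\psi\|^{2}}=\frac{2N(N-1)}{\pi},\qquad\frac{\|\psi/r\|^{2}}{\|\psi\|^{2}}=\frac{1}{3N/2-1}.
\end{equation}
The ratio of these numbers is $W_{\Omega}[\Theta]/\|\Theta\|^{2}$, and the upper bound in Eq.~\eqref{eq:bounds} follows. Together with $\alpha_{2}=4/\pi$ \cite{Ohya}, it gives
\begin{equation}
\alpha_{2}-\alpha_{3}\geq\frac{4}{\pi}-\frac{7\pi}{24}>\frac{1}{3}.\label{eq:firstgap}
\end{equation}

Next we propagate this gap to all $N$. Let $\phi(X,x)$ be a normalized real symmetric $n$-body function, smooth and of compact support, where $X=(x_{1},\dots,x_{n-1})$ and $n\geq2$. Write
\begin{equation}
\phi(X,x)=m(X)u_{X}(x),\qquad m(X)^{2}=\int_{0}^{\infty}\phi(X,x)^{2}dx,
\end{equation}
and form the normalized $(n+1)$-body state\footnote{We set $\psi=0$ where $m=0$. The maps $v\mapsto\|v\|$ and $v\mapsto v\otimes v/\|v\|$ are Lipschitz on $L^{2}$, so $m$ and $\psi$ belong to $H^{1}_{0}$. Moreover $\psi$ is continuous, because $|\psi|\leq2\|\partial_{x}\phi(X,\cdot)\|\leq C\sqrt{m}$. The construction is the wavefunction analog of the conditionally independent copy used in information theory \cite{Zhang}. The splitting of $T[\phi]$ in Eq.~\eqref{eq:split} is that behind the Hoffmann-Ostenhof inequality \cite{HO}.}
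\begin{equation}
\psi(X,x,x')=m(X)u_{X}(x)u_{X}(x').\label{eq:copy}
\end{equation}
Since $\|u_{X}\|=1$, the function $u_{X}$ is orthogonal to $\nabla_{X}u_{X}$. All cross terms in the kinetic energy drop out, leaving
\begin{equation}
T[\phi]=T[m]+D,\quad T[\psi]=T[m]+2D,\quad D=\int dX\,m^{2}\left(\|\nabla_{X}u_{X}\|^{2}+\|u_{X}'\|^{2}\right).\label{eq:split}
\end{equation}
Hence $T[\psi]=2T[\phi]-T[m]$.

For the interaction, put $w=\int\delta(x_{1}-x_{2})\phi^{2}/x_{1}$. Integrating $\psi^{2}$ over either $x$ or $x'$ returns $\phi^{2}$. Every ordered pair of particles in $\psi$ therefore contributes $w$, except for the two pairs formed by $x$ and $x'$, whose contribution is nonnegative. Thus
\begin{equation}
W[m]=(n-1)(n-2)w,\quad W[\phi]=n(n-1)w,\quad W[\psi]\geq(n-1)(n+2)w.\label{eq:pairs}
\end{equation}

Now let $n\geq3$, and use $\alpha_{n+1}W[\psi]\leq T[\psi]$ and $\alpha_{n-1}W[m]\leq T[m]$. We find
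\begin{equation}
\left[(n+2)\alpha_{n+1}+(n-2)\alpha_{n-1}\right](n-1)w\leq2T[\phi].
\end{equation}
Minimizing $T[\phi]/w$ over $\phi$ gives the three-term inequality
\begin{equation}
(n+2)\alpha_{n+1}+(n-2)\alpha_{n-1}\leq2n\alpha_{n}.\label{eq:threeterm}
\end{equation}
Equivalently, with $P_{n}=(n-1)n(n+1)(n+2)$,
\begin{equation}
P_{n}(\alpha_{n}-\alpha_{n+1})\ \text{is nondecreasing for $n\geq2$}.\label{eq:monotone}
\end{equation}
Its value at $n=2$ exceeds $8$ by Eq.~\eqref{eq:firstgap}. This proves Eq.~\eqref{eq:gap}. The lower bound in Eq.~\eqref{eq:bounds} and the asymptotics \eqref{eq:largeN} are derived in Appendix \ref{appendix:A}. Appendix \ref{appendix:B} shows that $\alpha_{3}\geq7/10$. Since $\alpha_{3}\leq7\pi/24$ and $\alpha_{4}\leq5\pi/24$, we obtain $N_{\ast}(1)=3$ and $N_{\ast}(2/3)=4$.

The pair counting in Eq.~\eqref{eq:pairs} works for any coupling $a\geq0$, and gives $H^{a}_{n+1}[\psi]\leq2H^{a}_{n}[\phi]-H^{a}_{n-1}[m]$. For bounded $a$, the ground-state energy is therefore concave in the particle number:
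\begin{equation}
\cE_{n+1}-\cE_{n}\leq\cE_{n}-\cE_{n-1}\qquad(n\geq2).\label{eq:concave}
\end{equation}
We will need this in Sec.~\ref{section:4}.

\subsection{Spectrum of the hyperangular operator}
\label{section:3.2}
Suppose that $\alpha<\alpha_{N-1}$, and choose $\alpha'$ between the two. For $a(x)=\alpha'/x$ we have $\cE_{N-1}=0$, so Eq.~\eqref{eq:loc2} gives $\alpha'W_{\Omega}[\Theta]\leq T_{\Omega}[\Theta]+C\|\Theta\|^{2}$. Consequently
\begin{equation}
\Lambda[\Theta]\geq\eta T_{\Omega}[\Theta]-C\|\Theta\|^{2},\qquad\eta=1-\alpha/\alpha'>0.\label{eq:coercive}
\end{equation}
The form $\Lambda$ is thus closed and bounded from below on the symmetric functions in $H^{1}_{0}(\Omega)$. This space is compactly embedded in $L^{2}(\Omega)$. The associated operator therefore has an orthonormal basis of real eigenfunctions $\Theta_{\ell}$, with eigenvalues $\lambda_{\ell}\to\infty$ that depend continuously on $\alpha$ by the min--max principle.

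The lowest eigenvalue is simple. Indeed, if $\Theta$ is a minimizer, so is $|\Theta|$. The latter solves a Helmholtz equation in the connected sector $\omega_{1}<\cdots<\omega_{N}$ and so cannot vanish there. Two minimizers cannot then be orthogonal.

Since $\alpha_{N}=\inf T_{\Omega}/W_{\Omega}$, we have $\lambda_{0}<0$ if and only if $\alpha>\alpha_{N}$. The interval $\alpha_{N}<\alpha<\alpha_{N-1}$, which is nonempty by Eq.~\eqref{eq:gap}, thus has $1\leq M<\infty$ negative eigenvalues. At $\alpha=\alpha_{N}$ we have $0=\lambda_{0}<\lambda_{1}$, so $\lambda_{1}>0$ persists on an interval above $\alpha_{N}$. For $N=2$ it holds for all $\alpha$, because $W_{\Omega}$ has rank one. The case $N=3$ is settled in Appendix \ref{appendix:B}.

Inserting a minimizing sequence for $T_{\Omega}/W_{\Omega}$ into $\Lambda$ and using $T_{\Omega}\geq(3N/2-1)^{2}$ also gives
\begin{equation}
\nu_{0}\geq\left(\frac{3N}{2}-1\right)\sqrt{\frac{\alpha}{\alpha_{N}}-1}.
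\end{equation}
By Eq.~\eqref{eq:largeN}, $\nu_{0}$ is thus at least of order $\sqrt{N}$ in the upper half of the window, where the levels are closely spaced.

The restriction on $\alpha$ is needed. If $\alpha>\alpha_{N-1}$, take an $(N-1)$-body state of negative energy, contract it toward the boundary, and keep the last particle in $1<x_{N}<2$. Then $H_{N}[\psi]\to-\infty$ while $\|\psi/r\|\leq1$, so $\Lambda$ is unbounded from below. The strong-attraction regime of Ref.~\cite{NishidaLee} is of this type.

\subsection{Boundary-localized $N$-body Efimov states}
\label{section:3.3}
Let $\alpha_{N}<\alpha<\alpha_{N-1}$. Substituting $\psi=r^{-(N-1)/2}R(r)\Theta_{\ell}(\omega)$ reduces the Schr\"odinger equation to
\begin{equation}
\left(-\frac{d^{2}}{dr^{2}}+\frac{\lambda_{\ell}-\frac{1}{4}}{r^{2}}\right)R(r)=ER(r).\label{eq:radial}
\end{equation}
The remaining steps are those of the two-body problem \cite{Ohya}. For $\lambda_{\ell}\geq0$ we take the Friedrichs extension, which is nonnegative and scale invariant. For $\lambda_{\ell}=-\nu_{\ell}^{2}$, the self-adjoint extensions are labeled by a scale $\kappa_{\ell}>0$ through the boundary condition \cite{Case,Meetz}
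\begin{equation}
R(r)\propto\sqrt{r}\left[\sin\left(\nu_{\ell}\log\frac{\kappa_{\ell}r}{2}-\arg\Gamma(1+i\nu_{\ell})\right)+o(1)\right]\quad\text{as $r\to0$}.\label{eq:bc}
\end{equation}
The direct sum of these radial operators is a self-adjoint realization of $H_{N}$.

For $E=-\kappa^{2}$, the square-integrable solution is $\sqrt{r}K_{i\nu_{\ell}}(\kappa r)$. Its short-distance behavior is Eq.~\eqref{eq:bc} with $\kappa$ in place of $\kappa_{\ell}$, so the boundary condition requires $\nu_{\ell}\log(\kappa/\kappa_{\ell})\in\pi\mathbb{Z}$. The negative eigenvalues and their normalized eigenfunctions are therefore exactly
\begin{equation}
E_{\ell n}=-\kappa_{\ell n}^{2},\qquad
\psi_{\ell n}=\kappa_{\ell n}\sqrt{\frac{2\sinh(\pi\nu_{\ell})}{\pi\nu_{\ell}}}\,r^{-\frac{N-2}{2}}K_{i\nu_{\ell}}(\kappa_{\ell n}r)\Theta_{\ell}(\omega),
\end{equation}
where $\kappa_{\ell n}=\kappa_{\ell}\e^{-n\pi/\nu_{\ell}}$, $0\leq\ell<M$, and $n\in\mathbb{Z}$. These states are Borromean: removing any particle leaves a system with no negative energy. If $M=1$, the dilation by $\e^{\pi/\nu_{0}}$ preserves the boundary conditions in all channels, so the entire $N$-body Hamiltonian has exact discrete scale invariance.

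\subsection{$N$-body scattering off the boundary}
\label{section:3.4}
For $E=k^{2}>0$ and $\ell<M$, the solution that behaves as $\e^{-ikr}+S_{\ell}(k)\e^{ikr}$ at large $r$ is
\begin{equation}
R(r)=\sqrt{\frac{2kr}{\pi}}\left(\e^{i\pi/4}K_{i\nu_{\ell}}(ikr)+S_{\ell}(k)\e^{-i\pi/4}K_{i\nu_{\ell}}(-ikr)\right).
\end{equation}
Imposing Eq.~\eqref{eq:bc} gives
\begin{equation}
S_{\ell}(k)=-i\,\frac{\sin\left(\nu_{\ell}\log(k/\kappa_{\ell})+i\pi\nu_{\ell}/2\right)}{\sin\left(\nu_{\ell}\log(k/\kappa_{\ell})-i\pi\nu_{\ell}/2\right)}.
\end{equation}
This has the form of the two-body amplitude of Ref.~\cite{Ohya}, with period $\pi/\nu_{\ell}$ in $\log k$. In the other channels $R\propto\sqrt{r}J_{\sqrt{\lambda_{\ell}}}(kr)$, and $S_{\ell}=-i\e^{-i\pi\sqrt{\lambda_{\ell}}}$ does not depend on $k$.

\section{Efimov effect in the stable model}
\label{section:4}
The towers above have no ground state. We now remove this instability by changing only the pair coupling, as in Eq.~\eqref{eq:cutoff}. Since $a$ is bounded and $|v(y)|^{2}\leq2\|v\|\|v'\|$, the form $H_{N}^{a}$ is closed and bounded from below on $H^{1}_{0}(\mathbb{R}_{+}^{N})$.

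\subsection{Number of bound states}
\label{section:4.1}
We use the following criterion, which holds with or without Bose symmetry. Suppose that, for some $c,R>0$,
\begin{equation}
H^{a}_{N}[\psi]-E\|\psi\|^{2}\geq c\|\psi/r\|^{2}\quad\text{for all $\psi$ supported in $r\geq R$}.\label{eq:criterion}
\end{equation}
Then the spectrum below $E$ consists of finitely many eigenvalues. To see this, take $\chi_{\text{in}}=\cos\vartheta$ and $\chi_{\text{out}}=\sin\vartheta$, where $\vartheta$ rises from $0$ at $r=R$ to $\pi/2$ with slope $\sqrt{c}$ in $\log r$. The localization error is at most $c/r^{2}$, so
\begin{equation}
H^{a}_{N}[\psi]-E\|\psi\|^{2}\geq H^{a}_{N}[\chi_{\text{in}}\psi]-(E+c/R^{2})\|\chi_{\text{in}}\psi\|^{2}.
\end{equation}
The right-hand side is a Dirichlet form on a bounded domain and has only finitely many negative directions.

By Eq.~\eqref{eq:loc2}, the criterion holds for every $E<\cE_{N-1}$. Conversely, placing one slow particle arbitrarily far from the others gives infinitely many disjointly supported states with energy arbitrarily close to $\cE_{N-1}$. The essential spectrum thus begins at $\cE_{N-1}$. We now distinguish three cases.

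\paragraph{Case $N<N_{\ast}$.} Here $H^{a}_{N}\geq H_{N}\geq0$. Hence $\cE_{N}=\cE_{N-1}=0$, and there is no bound state below the threshold.

\paragraph{Case $N=N_{\ast}$.} The threshold is again zero. Choose a symmetric $\phi\in C_{c}^{\infty}(\mathbb{R}_{+}^{N})$ with $H_{N}[\phi]<0$, and put $\phi_{L}(x)=L^{-N/2}\phi(x/L)$. Equation \eqref{eq:cutoff} gives $L^{2}H^{a}_{N}[\phi_{L}]\to H_{N}[\phi]$ as $L\to\infty$. For a sufficiently sparse sequence of $L$, these states have negative energies and disjoint supports. There are therefore infinitely many negative eigenvalues. This includes the endpoint $\alpha=\alpha_{N-1}$.

\paragraph{Case $N>N_{\ast}$.} Since $\cE_{N_{\ast}}<0=\cE_{N_{\ast}-1}$, Eq.~\eqref{eq:concave} gives
\begin{equation}
\cE_{N}<\cE_{N-1}<\cE_{N-2}.
\end{equation}
The first inequality yields a bound state. To show that there are finitely many, we verify Eq.~\eqref{eq:criterion} at $E=\cE_{N-1}$ with $c=1/16$, term by term in Eq.~\eqref{eq:loc}. For $|A|\leq N-2$, the positive constant $\cE_{N-2}-E$ exceeds $(C+c)/r^{2}$ once $R$ is large.

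Suppose instead that $A$ omits only the index $j$, and write $X$ for the other coordinates. On the support of $\psi_{A}$ we have $R/\sqrt{N}\leq x_{j}\leq r$ and $r^{-2}1_{\Gamma}\leq x_{j}^{-2}I$, where $I$ is the indicator function of $|X|>dx_{j}$. Because $E<\cE_{N-2}$, the energy $E$ is an isolated eigenvalue of $H^{a}_{N-1}$ of finite multiplicity. Let $\Pi$ be its projection and $\gamma>0$ the gap above it. For any $v(X)$,
\begin{equation}
H^{a}_{N-1}[v]-E\|v\|^{2}-\frac{C}{x_{j}^{2}}\|Iv\|^{2}\geq\left(\gamma-\frac{2C}{x_{j}^{2}}\right)\|(1-\Pi)v\|^{2}-\frac{2C\|I\Pi\|^{2}}{x_{j}^{2}}\|v\|^{2}.
\end{equation}
Since $\Pi$ has finite rank, $\|I\Pi\|\to0$ as $x_{j}\to\infty$. The right-hand side is thus at least $-\|v\|^{2}/(16x_{j}^{2})$ for large $R$. Hardy's inequality gives $\frac{1}{2}\|\partial_{j}\psi_{A}\|^{2}\geq\frac{1}{8}\|\psi_{A}/x_{j}\|^{2}$, which leaves at least $\frac{1}{16}\|\psi_{A}/r\|^{2}$. Summing over $A$ proves Eq.~\eqref{eq:criterion}.

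\subsection{Accumulation at the threshold}
\label{section:4.2}
Finally, let $\alpha_{N}<\alpha<\alpha_{N-1}$. In the variables of Eq.~\eqref{eq:polar}, the cutoff replaces $\Lambda$ by $\Lambda+B_{t}$, where
\begin{equation}
B_{t}[\Theta]=\sum_{i\neq j}\int_{\Omega}\frac{\delta(\omega_{i}-\omega_{j})}{\omega_{i}}\left[\alpha-xa(x)\right]_{x=\e^{t}\omega_{i}}|\Theta|^{2}d\omega\geq0.
\end{equation}
This term is not supported at bounded $r$, since a pair can stay near the boundary while the others move away. It nevertheless decays on the Efimov channels: for some $\sigma>0$,
\begin{equation}
B_{t}[\Theta_{\ell}]\leq C\min(1,\e^{-2\sigma t})\qquad(\ell<M).\label{eq:decay}
\end{equation}

To prove this, put $\mu=\min_{j}\omega_{j}$. For $2\sigma\leq\epsilon$ we have $\alpha-xa(x)\leq Cx^{-2\sigma}$ for all $x>0$, so it suffices to show that $W_{\Omega}[\mu^{-\sigma}\Theta_{\ell}]<\infty$. We use Agmon's weighted estimate \cite{Agmon} with $F=(\mu+s)^{-\sigma}$, where $s>0$ and $\sigma\leq1$. Testing the eigenvalue equation with $F^{2}\Theta_{\ell}$ gives
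\begin{equation}
\Lambda[F\Theta_{\ell}]=\lambda_{\ell}\|F\Theta_{\ell}\|^{2}+\|\Theta_{\ell}\nabla_{\Omega}F\|^{2}\leq\sigma^{2}\|F\Theta_{\ell}/\mu\|^{2}\leq4\sigma^{2}T_{\Omega}[F\Theta_{\ell}].
\end{equation}
By Eq.~\eqref{eq:coercive} and $F\leq1/\mu$, we get $(\eta-4\sigma^{2})T_{\Omega}[F\Theta_{\ell}]\leq C\|\Theta_{\ell}/\mu\|^{2}<\infty$. Choose $4\sigma^{2}<\eta$, use $W_{\Omega}\leq T_{\Omega}/\alpha_{N}$, and let $s\to0$. This proves Eq.~\eqref{eq:decay}.

We also need a one-dimensional count. Let $V$ be bounded and integrable on $t>0$, and nonnegative for large $t$. As $\kappa\to0$, the Dirichlet operator
\begin{equation}
-\partial_{t}^{2}-\nu^{2}+\kappa^{2}\e^{2t}+V(t)\qquad(t>0)\label{eq:oneD}
\end{equation}
has $(\nu/\pi)\log(1/\kappa)+O(1)$ negative eigenvalues. Indeed, by Sturm's theorem this is the number of zeros of the zero-energy solution that vanishes at $t=0$. Its Pr\"ufer angle obeys $\vartheta'=\nu-\nu^{-1}(\kappa^{2}\e^{2t}+V)\sin^{2}\vartheta$, and so grows by $\nu\log(1/\kappa)+O(1)$ up to $t=\log(\nu/\kappa)$. Beyond that point the total potential is nonnegative, and at most one more zero occurs.

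For a lower bound on $\mathcal{N}(-\kappa^{2})$, restrict the form to $f=\sum_{\ell<M}y_{\ell}(t)\Theta_{\ell}$ supported in $t>0$. By Eq.~\eqref{eq:decay}, $B_{t}[f]\leq C\e^{-2\sigma t}\sum_{\ell}|y_{\ell}|^{2}$. We obtain $M$ operators of the form \eqref{eq:oneD}, with $\nu=\nu_{\ell}$ and $V=C\e^{-2\sigma t}$.

For an upper bound, localize radially with a transition region $0<t<1$. The inner part has a bounded number of negative directions. In the outer part, drop $B_{t}\geq0$ and expand in all the $\Theta_{\ell}$. This gives the Dirichlet operators $-\partial_{t}^{2}+\lambda_{\ell}+\kappa^{2}\e^{2t}-C1_{\{t<1\}}$ on $t>0$. Those with $\lambda_{\ell}\geq C$ are nonnegative, and the finitely many with $0\leq\lambda_{\ell}<C$ contribute $O(1)$. The remaining $M$ are again of the form \eqref{eq:oneD}.

The two bounds agree and give Eq.~\eqref{eq:count}. The refinement \eqref{eq:geometric} is proved in Appendix \ref{appendix:C}.

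\section{Conclusion}
\label{section:5}
We have shown that the two-body Efimov effect on the half-line is the first of an infinite sequence. As the attraction is weakened through $\alpha_{2}>\alpha_{3}>\cdots$, the effect passes from two bosons to three, from three to four, and so on, with $N_{\ast}\sim c_{\ast}/\alpha$ as $\alpha\to0$. Only the original pair interaction is used, and each tower occupies a whole interval of couplings. The effect survives a short-distance cutoff, which stabilizes the system and leaves the exponents $\nu_{\ell}$ unchanged.

Some questions remain open. For $N\geq3$ we have bounds on $\alpha_{N}$ and $\nu_{0}$ but no closed formulas. For $N\geq4$ we have not decided whether a second Efimov channel opens in the upper part of the window. At the endpoint $\alpha=\alpha_{N-1}$ we have proved that there are infinitely many bound states, but have not determined their rate of accumulation.

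\begin{appendices}
\numberwithin{equation}{section}
\section{Large-$N$ limit of the critical couplings}
\label{appendix:A}
In this appendix we prove the lower bound in Eq.~\eqref{eq:bounds} and the asymptotics \eqref{eq:largeN}. All constants here are independent of $N$.

Let $\phi$ be a normalized real symmetric $N$-body function, smooth and of compact support. Put $\tau=\|\partial_{1}\phi\|^{2}$ and define $w$ as in Sec.~\ref{section:3.1}, so that $(N-1)\alpha_{N}=\inf\tau/w$. Product states give $(N-1)\alpha_{N}\leq c_{\ast}$. The marginal $m$ satisfies $\alpha_{N-1}W[m]\leq T[m]\leq(N-1)\tau$, which gives the Hall--Post inequality $(N-2)\alpha_{N-1}\leq(N-1)\alpha_{N}$; cf.\ Ref.~\cite{Richard}. Hence $(N-1)\alpha_{N}\geq\alpha_{2}=4/\pi$.

For the sharp lower bound we let $N-1$ particles act as sources for the remaining one. This idea goes back to L\'evy-Leblond \cite{LL}; see Ref.~\cite{FHLS} for an analogous large-$N$ problem for Hardy constants. Define
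\begin{equation}
G(s)=\int dx_{3}\cdots dx_{N}\int_{0}^{\infty}\frac{dy}{y}\,\phi(\e^{s}y,y,x_{3},\dots,x_{N})^{2},\qquad G(0)=w.
\end{equation}
As a function of the polar angle $\theta=\arctan\e^{s}\in(0,\pi/2)$, $\sqrt{G}$ vanishes at both ends and satisfies $\int|\partial_{\theta}\sqrt{G}|^{2}d\theta\leq2\tau$. Since $|\theta-\pi/4|\leq|s|/2$, the Cauchy--Schwarz inequality gives
\begin{equation}
G(s)\leq\pi\tau/4,\qquad|G(s)-w|\leq\tau\sqrt{\pi|s|}.\label{eq:holder}
\end{equation}

For any real $u$ and $\rho$, the definition of $c_{\ast}$ and completion of a square give
\begin{equation}
\frac{\|u'\|^{2}}{c_{\ast}}\geq\frac{1}{\|u\|^{2}}\int\frac{u^{4}}{x}dx\geq2\int\frac{\rho u^{2}}{x}dx-\|u\|^{2}\int\frac{\rho^{2}}{x}dx.\label{eq:square}
\end{equation}
Let $\chi=\varepsilon^{-1}1_{(-\varepsilon/2,\varepsilon/2)}$ with $0<\varepsilon<1$. We apply Eq.~\eqref{eq:square} to
\begin{equation}
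u=\phi(\,\cdot\,,x_{2},\dots,x_{N}),\qquad\rho(x)=\frac{1}{(N-1)x}\sum_{j=2}^{N}\chi\left(\log\frac{x}{x_{j}}\right),
\end{equation}
and integrate over $x_{2},\dots,x_{N}$. The diagonal terms in $\rho^{2}$ contribute at most $C\|\phi/x_{2}\|^{2}/(N\varepsilon)$, which is at most $C\tau/(N\varepsilon)$ by Hardy's inequality. By symmetry the other terms are averages of $G$:
\begin{equation}
\frac{\tau}{c_{\ast}}\geq2\int k_{1}G\,ds-\frac{N-2}{N-1}\int k_{2}G\,ds-\frac{C\tau}{N\varepsilon},
\end{equation}
where $k_{1}(s)=\e^{-s}\chi(s)$ and $k_{2}(s)=\e^{s}\int\chi(s'-s)\chi(s')\e^{-2s'}ds'$. Both kernels are nonnegative, are supported in $|s|\leq\varepsilon$, and have integral $1+O(\varepsilon)$. By Eq.~\eqref{eq:holder}, each average equals $w+O(\tau\sqrt{\varepsilon})$. Choosing $\varepsilon=N^{-2/3}$ gives $\tau/c_{\ast}\geq w-C\tau N^{-1/3}$, which proves the first formula in Eq.~\eqref{eq:largeN}.

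The width of the windows now follows from Eq.~\eqref{eq:monotone}. Put $\Delta_{n}=\alpha_{n}-\alpha_{n+1}$ and $n_{\pm}=\lfloor(1\pm\varepsilon)n\rfloor$ for fixed $\varepsilon\in(0,1)$. Then
\begin{equation}
\alpha_{n}-\alpha_{n_{+}}\geq(n_{+}-n)\frac{P_{n}}{P_{n_{+}}}\Delta_{n},\qquad
\alpha_{n_{-}}-\alpha_{n}\leq(n-n_{-})\frac{P_{n}}{P_{n_{-}}}\Delta_{n}.
\end{equation}
Since $n\alpha_{n}\to c_{\ast}$, all limit points of $n^{2}\Delta_{n}$ lie between $c_{\ast}(1-\varepsilon)^{3}$ and $c_{\ast}(1+\varepsilon)^{3}$. Letting $\varepsilon\to0$ proves the second formula.

\section{Three-body hyperangular problem}
\label{appendix:B}
Here we show for $N=3$ that $\alpha_{3}\geq7/10$, and that $\lambda_{1}\geq1/4$ for all $\alpha<4/\pi$. In the sector $\omega_{1}<\omega_{2}<\omega_{3}$, write $\omega=(\sin\beta\sin\theta,\sin\beta\cos\theta,\cos\beta)$ and use the conformal coordinate $z=\log\tan(\beta/2)$. The sector becomes
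\begin{equation}
0<\theta<\pi/4,\qquad z<z_{1}(\theta):=-\arcsinh c,\qquad c:=\cos\theta.
\end{equation}
For real symmetric $\Theta\in C_{c}^{\infty}(\Omega)$,
\begin{equation}
\frac{\Lambda[\Theta]-\frac{1}{4}\|\Theta\|^{2}}{6}=\iint(\Theta_{\theta}^{2}+\Theta_{z}^{2})\,d\theta\,dz-\alpha\int\Theta(\tfrac{\pi}{4},z)^{2}dz-\alpha\int\frac{\Theta(\theta,z_{1})^{2}}{c\sqrt{1+c^{2}}}\,d\theta.
\end{equation}
Let $q(\theta)>0$ satisfy $q''=-k^{2}q$ and $q'/q\geq\alpha$ at $\theta=\pi/4$. Substituting $\Theta=qv$ and integrating by parts in $\theta$ bounds the right-hand side from below by
\begin{equation}
\iint q^{2}(v_{\theta}^{2}+v_{z}^{2}+k^{2}v^{2})\,d\theta\,dz-\int q^{2}b(\theta)v(\theta,z_{1})^{2}d\theta,\qquad
b=\frac{\alpha/c+(q'/q)\sin\theta}{\sqrt{1+c^{2}}}.\label{eq:gsr}
\end{equation}

First take $\alpha=7/10$, $k=7/5$, and $q=\sin k\theta$. This is allowed because $k\cot(k\pi/4)>0.71$. Since $k\cot k\theta\leq\cot\theta$, we have $b\leq(\alpha+c^{2})/(c\sqrt{1+c^{2}})$. This bound decreases in $c$, so $b\leq(2\alpha+1)/\sqrt{3}<k$. On the other hand, $\int_{-\infty}^{z_{1}}(v_{z}^{2}+k^{2}v^{2})dz\geq kv(\theta,z_{1})^{2}$. Hence Eq.~\eqref{eq:gsr} is nonnegative, and $\alpha_{3}\geq7/10$.

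Next take $\alpha=4/\pi$, $k=0$, and $q=\theta$. Then $b\leq8/(\sqrt{3}\pi)+\sqrt{2/3}<2.3$. Put $z_{0}=z_{1}(0)$, so that
\begin{equation}
0\leq z_{1}-z_{0}\leq\arcsinh1-\arcsinh(1/\sqrt{2})<0.23.
\end{equation}
Minimizing over $v$ at fixed $v(\theta,z_{0})$ gives
\begin{equation}
\int_{z_{0}}^{z_{1}}v_{z}^{2}dz-bv(\theta,z_{1})^{2}\geq-\frac{2.3}{1-2.3\times0.23}\,v(\theta,z_{0})^{2}\geq-4.9\,v(\theta,z_{0})^{2}.\label{eq:cap}
\end{equation}
In the half-strip $z<z_{0}$, expand $v$ in the Neumann eigenfunctions for the weight $\theta^{2}$. These are the constant and $\sin(k_{j}\theta)/\theta$, where $k_{j}>0$ solves $\tan(\pi k_{j}/4)=\pi k_{j}/4$. Since $\tan\xi=\xi$ has no root in $(0,5\pi/4]$, all $k_{j}$ exceed $5$. If $\int\theta^{2}v(\theta,z_{0})d\theta=0$, the half-strip therefore contributes at least $5\int\theta^{2}v(\theta,z_{0})^{2}d\theta$, which outweighs Eq.~\eqref{eq:cap}. Thus $\Lambda[\Theta]\geq\frac{1}{4}\|\Theta\|^{2}$ under one linear condition. This remains true for smaller $\alpha$, and the min--max principle gives $\lambda_{1}\geq1/4$.

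\section{Geometric law in the stable model}
\label{appendix:C}
We prove Eq.~\eqref{eq:geometric} under the assumptions stated there, writing $\nu=\nu_{0}$. Decompose a real eigenfunction of energy $-\kappa^{2}$ as $f=y(t)\Theta_{0}+h$, with $h(t)\perp\Theta_{0}$. Put
\begin{equation}
J(t)=B_{t}[\Theta_{0},f(t)],\qquad p(t)=\min(1,\e^{-2\sigma t}),\qquad L=\log(1/\kappa),
\end{equation}
where $B_{t}[\cdot,\cdot]$ is the bilinear form. Equation \eqref{eq:decay} gives $J^{2}\leq Cp\,B_{t}[f]$. Testing the eigenvalue equation with multiples of $\Theta_{0}$ and with $h$ yields
\begin{gather}
-y''-\nu^{2}y+\kappa^{2}\e^{2t}y=-J,\label{eq:open}\\
\int dt\left(\|\partial_{t}h\|^{2}+\Lambda[h]+\kappa^{2}\e^{2t}\|h\|^{2}+B_{t}[f]\right)=\int Jy\,dt.\label{eq:closed}
\end{gather}

\paragraph{Compactness.} Normalize $\int py^{2}dt=1$, and let $\kappa\to0$ along eigenvalues. Since $\lambda_{1}>0$, Eqs.~\eqref{eq:closed} and \eqref{eq:coercive} bound $\int B_{t}[f]dt$, $\int J^{2}dt/p$, and the $H^{1}$ norm of $h$. In particular, $\int_{s}^{\infty}|J|dt\leq C\e^{-\sigma s}$ for $s\geq0$. Equation \eqref{eq:open} then bounds $y$ in $H^{2}(-\infty,0)$, and Gronwall's inequality bounds $|y|+|y'|$ on $[0,L+b]$ for each fixed $b$. If $\e^{2b}\geq2\nu^{2}+2$, multiplying Eq.~\eqref{eq:open} by $y$ and integrating gives
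\begin{equation}
\int_{L+b}^{\infty}\kappa^{2}\e^{2t}y^{2}dt\leq4|yy'|(L+b)+C\kappa^{2\sigma}.\label{eq:tail}
\end{equation}
For sufficiently negative $t$, boundedness of $a$ gives $\Lambda+B_{t}\geq T_{\Omega}/2\geq2$. Hence $\partial_{t}^{2}\|f\|^{2}\geq4\|f\|^{2}$ there, and $\|f\|$ decays exponentially as $t\to-\infty$, uniformly in $\kappa$.

Along a subsequence, $y$ thus converges in $L^{2}(p\,dt)$ and locally in $C^{1}$, and $h$ converges weakly in $H^{1}$. The limit is a nonzero element of the space $\mathcal{Z}$ of zero-energy solutions with $h\in H^{1}$ and $y\in L^{2}(p\,dt)$. Every element of $\mathcal{Z}$ obeys Eqs.~\eqref{eq:open} and \eqref{eq:closed} with $\kappa=0$, and
\begin{equation}
y(t)=\mathcal{A}\sin(\nu t+\vartheta)+O(\e^{-\sigma t})\quad\text{as $t\to\infty$},\label{eq:phase}
\end{equation}
with the corresponding formula for $y'$.

\paragraph{Uniqueness of the limit.} If $\mathcal{A}=0$, then $f\in H^{1}(\mathbb{R}\times\Omega)$, and we can use the virial argument of Ref.~\cite{Weidmann}. The translate $f_{s}(t)=f(t+s)$ solves the same equation with $B_{t+s}$ in place of $B_{t}$. Testing each equation with the other solution gives $\int(B_{t}-B_{t+s})[f,f_{s}]dt=0$. Divide by $s$ and let $s\to0$. Since $x(xa)'$ is bounded and strictly positive, $f$ vanishes on all collision sets. Its equation then forces the kinetic energy to vanish, so $f=0$.

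For two elements of $\mathcal{Z}$, the bilinear version of Eq.~\eqref{eq:closed} gives $\int J_{1}y_{2}\,dt=\int J_{2}y_{1}\,dt$. By Eq.~\eqref{eq:open}, the Wronskian of $y_{1}$ and $y_{2}$ vanishes at $+\infty$. Some nontrivial linear combination therefore has $\mathcal{A}=0$ and vanishes. Hence $\mathcal{Z}$ is one dimensional, and the normalized limit is unique up to sign and has $\mathcal{A}\neq0$.

\paragraph{Quantization.} The function $K(t)=K_{i\nu}(\kappa\e^{t})$ is bounded uniformly in $\kappa$ and solves Eq.~\eqref{eq:open} with $J=0$. Thus
\begin{equation}
(y'K-yK')(s)=-\int_{s}^{\infty}JK\,dt=O(\e^{-\sigma s}).
\end{equation}
Let $\kappa\to0$ and then $s\to\infty$. Equation \eqref{eq:phase} and the small-argument form of $K_{i\nu}$ give $\sin(\nu L+\vartheta_{\ast})\to0$, where $\vartheta_{\ast}=\vartheta+\nu\log2+\arg\Gamma(1+i\nu)$. The $n$th eigenvalue therefore satisfies $\nu L_{n}+\vartheta_{\ast}=\pi j_{n}+o(1)$ for some integer $j_{n}$.

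\paragraph{One level per period.} Suppose that $j_{n}=j_{n+1}$ infinitely often. Along a subsequence, and with suitable signs, the two orthogonal eigenfunctions converge to the same element of $\mathcal{Z}$, and $L_{n+1}-L_{n}\to0$. The right-hand side of Eq.~\eqref{eq:closed} converges to its value for the limit. By weak lower semicontinuity of the other terms, $\int\kappa^{2}\e^{2t}\|h\|^{2}dt\to0$ for both eigenfunctions.

Now integrate Eq.~\eqref{eq:open} forward from a large fixed $s$, using Eq.~\eqref{eq:phase} and the quantization condition. Along a further subsequence, both functions $y(t+L)$ converge locally in $C^{1}$ to the same nonzero multiple of $K_{i\nu}(\e^{t})$. The bounds above, including Eq.~\eqref{eq:tail}, improve this to convergence in $L^{2}(\e^{2t}dt)$. The overlap of the two eigenfunctions, multiplied by $\kappa^{2}$, then has a nonzero limit. This contradicts their orthogonality.

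Hence $j_{n}-n$ is eventually nondecreasing. It is bounded by Eq.~\eqref{eq:count}, and is therefore eventually constant. This proves Eq.~\eqref{eq:geometric}.
\end{appendices}

\begin{thebibliography}{99}
\bibitem{Efimov} V.~Efimov, Phys. Lett. B \textbf{33}, 563 (1970).
\bibitem{Amado} R.~D.~Amado and F.~C.~Greenwood, Phys. Rev. D \textbf{7}, 2517 (1973).
\bibitem{Gridnev} D.~K.~Gridnev, ``Why there is no Efimov effect for four bosons and related results on the finiteness of the discrete spectrum,'' arXiv:1210.5147.
\bibitem{Castin} Y.~Castin, C.~Mora, and L.~Pricoupenko, Phys. Rev. Lett. \textbf{105}, 223201 (2010).
\bibitem{Bazak} B.~Bazak and D.~S.~Petrov, Phys. Rev. Lett. \textbf{118}, 083002 (2017).
\bibitem{NishidaSon} Y.~Nishida and D.~T.~Son, Phys. Rev. A \textbf{82}, 043606 (2010).
\bibitem{Rau} J.~Rau and M.~R.~Schulz, ``On the Efimov effect for four particles in dimension two,'' arXiv:2602.05942.
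\bibitem{Naidon} P.~Naidon and S.~Endo, Rep. Prog. Phys. \textbf{80}, 056001 (2017).
\bibitem{NishidaLee} Y.~Nishida and D.~Lee, ``Weakly bound molecules trapped with discrete scaling symmetries,'' arXiv:1202.3414.
\bibitem{Ohya} S.~Ohya, ``Efimov effect for two particles on a semi-infinite line,'' arXiv:2201.10869.
\bibitem{Ohya2} S.~Ohya, ``Discrete scale-invariant boson-fermion duality in one dimension,'' arXiv:2110.09723.
\bibitem{Richard} J.-M.~Richard and S.~Fleck, ``Limits on the domain of coupling constants for binding $N$-body systems with no bound subsystems,'' arXiv:nucl-th/9408017.
\bibitem{CFKS} H.~L.~Cycon, R.~G.~Froese, W.~Kirsch, and B.~Simon, \textit{Schr\"odinger Operators} (Springer, 1987).
\bibitem{Zhang} Z.~Zhang and R.~W.~Yeung, IEEE Trans. Inf. Theory \textbf{44}, 1440 (1998).
\bibitem{HO} M.~Hoffmann-Ostenhof and T.~Hoffmann-Ostenhof, Phys. Rev. A \textbf{16}, 1782 (1977).
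\bibitem{Case} K.~M.~Case, Phys. Rev. \textbf{80}, 797 (1950).
\bibitem{Meetz} K.~Meetz, Nuovo Cimento \textbf{34}, 690 (1964).
\bibitem{Agmon} S.~Agmon, \textit{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations} (Princeton University Press, 1982).
\bibitem{LL} J.-M.~L\'evy-Leblond, J. Math. Phys. \textbf{10}, 806 (1969).
\bibitem{FHLS} R.~L.~Frank, T.~Hoffmann-Ostenhof, A.~Laptev, and J.~P.~Solovej, ``Hardy inequalities for large fermionic systems,'' arXiv:2403.12640.
\bibitem{Weidmann} J.~Weidmann, Bull. Amer. Math. Soc. \textbf{73}, 452 (1967).
\end{thebibliography}
\end{document}
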